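\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cs}{\mathcal{S}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}{Definition}

\title{Hyperbolic times: integrability is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a map of a compact manifold which is a $C^2$ local diffeomorphism away from a non-degenerate exceptional set. Alves and Ara\'ujo proved that Lebesgue almost every point has positive frequency of hyperbolic times if the first hyperbolic time map is in $L^p$ for some $p>4$, and asked for the least admissible exponent $p\ge1$. We give a short, self-contained proof of their theorem. It works for $p=1$ and does not change the constants that define the hyperbolic times.
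\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hyperbolic times are the moments at which an orbit, read backwards, looks like an orbit of a uniformly expanding map. Alves \cite{Al} introduced them to study the maps of Viana \cite{V}, and after the work of Alves, Bonatti and Viana \cite{ABV} they became a standard way of constructing absolutely continuous invariant measures; see also \cite{P1}.

Their abundance can be measured in time, by their frequency along an orbit, or in space, by the integrability of the first of them. Alves and Ara\'ujo \cite{AA} showed that a strong form of integrability forces positive frequency. They also gave an example in which the converse fails, and Bose and Murray \cite{BM} later placed it in a family of intermittent maps. The purpose of this note is to prove the first of these results by a more direct argument, for which plain integrability suffices.

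\subsection*{Statement of results}
The setting is that of \cite{AA}. Let $M$ be a compact Riemannian manifold and $m$ its normalized volume, called \emph{Lebesgue measure}. Let $f\colon M\to M$ be a continuous map which is a $C^2$ local diffeomorphism on $M\setminus\cs$, where $\cs$ is a compact submanifold of positive codimension.

\begin{Definition}
The exceptional set $\cs$ is \emph{non-degenerate} if there are $B>1$ and $\beta>0$ such that, whenever $x,y\in M\setminus\cs$ and $\dist(x,y)<\dist(x,\cs)/2$,
\begin{enumerate}
\item[(s$_1$)] $B^{-1}\dist(x,\cs)^{\beta}\le\|Df(x)v\|\le B\dist(x,\cs)^{-\beta}$ for all unit vectors $v\in T_xM$;
\item[(s$_2$)] $\big|\log\|Df(x)^{-1}\|-\log\|Df(y)^{-1}\|\big|\le B\dist(x,\cs)^{-\beta}\dist(x,y)$;
\item[(s$_3$)] $\big|\log|\det Df(x)|-\log|\det Df(y)|\big|\le B\dist(x,\cs)^{-\beta}\dist(x,y)$.
\end{enumerate}
\end{Definition}

We allow $\cs=\emptyset$, with the convention $\dist(x,\emptyset)=1$; the three conditions are then automatic. Let $\dist_\delta(x,\cs)$ equal $\dist(x,\cs)$ when this distance is at most $\delta$, and $1$ otherwise. Fix $0<b<\min\{1/2,1/(4\beta)\}$.

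\begin{Definition}
Let $0<\sigma<1$ and $\delta>0$. An integer $n\ge1$ is a \emph{$(\sigma,\delta)$-hyperbolic time} for $x$ if
\begin{equation}\label{e.ht}
\prod_{i=1}^{k}\|Df(f^{n-i}(x))^{-1}\|\le\sigma^k
\quad\text{and}\quad
\dist_\delta(f^{n-k}(x),\cs)\ge\sigma^{bk}
\quad\text{for } 1\le k\le n.
\end{equation}
We write $h(x)$ for the first such time, with $h(x)=\infty$ if there is none, and $N_n(x)$ for the number of such times in $\{1,\dots,n\}$. Their \emph{frequency} at $x$ is bigger than $\theta$ if $N_n(x)\ge\theta n$ for all large $n$.
\end{Definition}

\begin{maintheorem}\label{t.main}
Let $f$ be as above, with $\cs$ non-degenerate, and let $0<\sigma<1$ and $\delta>0$. If the first $(\sigma,\delta)$-hyperbolic time map $h$ is in $L^1(m)$, then there is $\theta>0$ such that, for Lebesgue almost every $x$, the sequence $N_n(x)/n$ converges to a limit larger than $\theta$. In particular, the frequency of $(\sigma,\delta)$-hyperbolic times is bigger than $\theta$ almost everywhere.
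\end{maintheorem}

The main theorem of Alves and Ara\'ujo \cite[Theorem C]{AA} assumes $h\in L^p(m)$ for some $p>4$, and gives the last conclusion for $(\hat\sigma,\delta)$-hyperbolic times with some $\hat\sigma$. Since $L^p(m)\subset L^1(m)$, it follows from Theorem~\ref{t.main} with $\hat\sigma=\sigma$. So does \cite[Theorem D]{AA}, which treats $p=1$ when $\cs=\emptyset$. The least admissible exponent $p\ge1$, left open in \cite{AA}, is therefore $1$. We also recover \cite[Theorem B]{AA}, which here is a consequence of the proof rather than a step in it.

\begin{maincorollary}\label{c.acip}
Under the hypotheses of Theorem~\ref{t.main}, $f$ preserves a probability measure which is absolutely continuous with respect to $m$.
\end{maincorollary}

The proof in \cite{AA} constructs an absolutely continuous $f$-invariant measure and estimates its mass near $\cs$, which is where $p>4$ enters. It then derives non-uniform expansion and slow recurrence to $\cs$, and finally produces new hyperbolic times by the Pliss-type argument of \cite[Lemma 5.4]{ABV}. We need none of these steps. The hyperbolic times already at hand are the Birkhoff sums of $h$ under the induced map $F(x)=f^{h(x)}(x)$. We show that every forward $F$-invariant set of positive volume carries an $F$-invariant measure obeying bounds that do not depend on the set. By Birkhoff's theorem, the set of points with low frequency cannot carry such a measure.

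Several ingredients come from earlier work. Lemma~\ref{l.branch} is a version of \cite[Lemma 5.2 and Corollary 5.3]{ABV}, and is proved here in full. Proposition~\ref{p.density} localizes the density bound of \cite[Proposition 3.1]{AA}, using the smallness of inverse branches in the spirit of \cite[Lemma 5.6]{ABV}. Averages of Lebesgue measure pushed forward at hyperbolic times appear in \cite{ABV,AA}, and inducing at hyperbolic times goes back to \cite{Al}. Pinheiro \cite{P2} studies maps such as $F$ and calls the property behind \eqref{e.coh} below \emph{coherence}. He, and before him Zweim\"uller \cite{Z}, obtain invariant measures for induced maps from a given invariant measure for $f$. What we add is the observation that those averages, started on a compact set, directly give $F$-invariant measures with uniform bounds, and that this settles the question of frequency. Beyond standard measure theory and calculus, we use only Birkhoff's theorem and weak$^*$ compactness in $L^\infty$.

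Section~\ref{s.density} contains the density bound and Section~\ref{s.induced} the construction of measures for $F$. Theorem~\ref{t.main} and Corollary~\ref{c.acip} are proved in Section~\ref{s.freq}.

\section{Densities at hyperbolic times}\label{s.density}

From now on $\sigma$ and $\delta$ are fixed. Let $H_n$ be the Borel set of points for which $n$ is a hyperbolic time, and put $H_0=M$. Then $H_n$ is contained in the open set
\[
U_n=\{x\in M: f^j(x)\notin\cs \text{ for } 0\le j<n\},
\]
on which $f^n$ is a local diffeomorphism. We denote by $D(y,r)$ the open ball of radius $r$ around $y$.\footnote{If $M$ has boundary, let $D(y,r)$ be instead a neighborhood of $y$ that is convex in one of finitely many charts, and use segments in place of geodesics. We only need the segments from $y$ to have length less than $r$, and the volumes to be bounded below uniformly in $y$.}

\begin{Lemma}\label{l.branch}
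There is $r>0$ with the following property. For every $n\ge0$ and $x\in H_n$ there is a continuous map $g_x\colon D(f^n(x),r)\to U_n$, with $f^n\circ g_x=\mathrm{id}$ and $g_x(f^n(x))=x$, such that every $z$ in its image satisfies
\[
\dist(z,x)\le\sigma^{n/2}
\quad\text{and}\quad
|\det Df^n(z)|\le\sigma^{-1/2}|\det Df^n(x)|.
\]
\end{Lemma}

\begin{proof}
Put $\delta_0=\min\{\delta,1\}$. Choose $r>0$ smaller than $\delta_0/2$ and than the injectivity radius of $M$, and such that
\[
B\delta_0^{-\beta}r\sum_{k\ge1}\sigma^{k/4}\le\log\sigma^{-1/2}.
\]
For $n=0$ take the identity. For $n\ge1$ consider the compact set
\[
W=\{z\in M:\dist(f^{n-k}(z),f^{n-k}(x))\le r\sigma^{k/2}\text{ for }1\le k\le n\}.
\]
By \eqref{e.ht} we have $\dist(f^{n-k}(x),\cs)\ge\delta_0\sigma^{bk}>2r\sigma^{k/2}$. Hence $W\subset U_n$, and for $z\in W$ we may apply (s$_2$) and (s$_3$) to the points $f^{n-k}(x)$ and $f^{n-k}(z)$. Since $b\beta<1/4$, the right hand sides are at most $B\delta_0^{-\beta}r\sigma^{k/4}$. Summing these errors and using \eqref{e.ht}, we get for $z\in W$ and $1\le k\le n$
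\begin{equation}\label{e.W}
\|Df^k(f^{n-k}(z))^{-1}\|\le\sigma^{k-1/2}\le\sigma^{k/2}
\quad\text{and}\quad
\frac{|\det Df^n(z)|}{|\det Df^n(x)|}\le\sigma^{-1/2}.
\end{equation}
So it is enough to construct $g_x$ with values in $W$.

Let $\gamma\colon[0,1]\to M$ be a geodesic of length less than $r$ starting at $f^n(x)$, and let $c$ be its maximal lift under $f^n|U_n$ with $c(0)=x$. As long as $c$ has stayed in $W$, each curve $f^{n-k}\circ c$ has length less than $r\sigma^{k/2}$, by \eqref{e.W}. Thus $c$ never reaches the boundary of $W$. Having finite length and remaining in a compact subset of $U_n$, it is defined on all of $[0,1]$. Set $g_x(\gamma(1))=c(1)$. This map is continuous, because the finitely many local inverses of $f^n$ that lift $\gamma$ also lift all nearby geodesics from $f^n(x)$.
\end{proof}

For a nonempty compact set $K\subset M$ write $K_n=\{z\in M:\dist(z,K)\le\sigma^{n/2}\}$. These sets decrease to $K$, so $m(K_n)\to m(K)$.

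\begin{Proposition}\label{p.density}
There is $C>0$ such that, for every nonempty compact $K\subset M$ and every $n\ge0$,
\[
f^n_*(m\mid K\cap H_n)\le C\,m(K_n)\,m.
\]
\end{Proposition}

\begin{proof}
Let $a=\inf_{y\in M}m(D(y,r))>0$ and $C=\sigma^{-1/2}/a$. By change of variables, the measure on the left has density
\[
y\longmapsto\sum_{x\in K\cap H_n\cap f^{-n}(y)}|\det Df^n(x)|^{-1}.
\]
Fix $y$, and for each $x$ in this sum let $V_x=g_x(D(y,r))\subset K_n$. Since $f^n$ maps the open set $V_x$ diffeomorphically onto $D(y,r)$, Lemma~\ref{l.branch} gives
\[
a\le\int_{V_x}|\det Df^n|\,dm\le\sigma^{-1/2}|\det Df^n(x)|\,m(V_x).
\]
The sets $V_x$ are pairwise disjoint, because two continuous right inverses of a local diffeomorphism over a connected set agree everywhere or nowhere. Therefore the density at $y$ is at most $C\sum_x m(V_x)\le C\,m(K_n)$.
\end{proof}

\section{Invariant measures for the induced map}\label{s.induced}

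Assume from here on that $h\in L^1(m)$. For $x\in H_n$ and $j\ge1$ we have
\begin{equation}\label{e.coh}
x\in H_{n+j}\iff f^n(x)\in H_j.
\end{equation}
Indeed, the conditions \eqref{e.ht} for the time $n+j$ with $k\le j$ say exactly that $f^n(x)\in H_j$. Those with $k>j$ then follow from $x\in H_n$, as $\sigma^j\sigma^{k-j}=\sigma^k$ and $\sigma^{b(k-j)}\ge\sigma^{bk}$.

Let $X$ be the set of points with infinitely many hyperbolic times. By \eqref{e.coh}, its complement is the union over $n\ge0$ of the sets $H_n\cap f^{-n}\{h=\infty\}$. These are null by Proposition~\ref{p.density} with $K=M$, so $m(X)=1$. For $x\in X$ let $t_1(x)<t_2(x)<\cdots$ be its hyperbolic times, and put $t_0(x)=0$. Again by \eqref{e.coh}, the formula $F(x)=f^{h(x)}(x)$ defines a Borel map $F\colon X\to X$, and
\begin{equation}\label{e.sums}
F^k(x)=f^{t_k(x)}(x),\qquad t_k(x)=\sum_{i=0}^{k-1}h(F^i(x)).
\end{equation}

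\begin{Proposition}\label{p.measure}
Let $E\subset X$ be a Borel set with $F(E)\subset E$ and $m(E)>0$. Then there is an $F$-invariant measure $\nu$ such that
\[
\nu\le C\,(m\mid E)\quad\text{and}\quad\int h\,d\nu\ge1,
\]
where $C$ is the constant of Proposition~\ref{p.density}.
\end{Proposition}

\begin{proof}
Take any compact $K\subset E$ with $m(K)>0$ and define
\[
\nu_n=\frac1{n\,m(K)}\sum_{j=0}^{n-1}f^j_*(m\mid K\cap H_j).
\]
Let $k_n(x)$ be the least $k$ with $t_k(x)\ge n$. By \eqref{e.sums}, for every Borel function $\varphi\ge0$,
\begin{equation}\label{e.avg}
\int\varphi\,d\nu_n=\frac1{n\,m(K)}\int_K\sum_{i=0}^{k_n(x)-1}\varphi(F^i(x))\,dm(x).
\end{equation}
In particular $\nu_n$ is carried by $E$. For $\varphi=h$ the sum in \eqref{e.avg} equals $t_{k_n(x)}(x)\ge n$. For an indicator function $\varphi$, replacing $\varphi$ by $\varphi\circ F$ changes the sum by at most $1$. Hence, for every Borel set $A\subset X$,
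\begin{equation}\label{e.two}
\int h\,d\nu_n\ge1
\quad\text{and}\quad
|\nu_n(F^{-1}(A))-\nu_n(A)|\le\frac1{n\,m(K)}.
\end{equation}
On the other hand, Proposition~\ref{p.density} gives
\[
\frac{d\nu_n}{dm}\le\frac Cn\sum_{j=0}^{n-1}\frac{m(K_j)}{m(K)},
\]
and the right hand side tends to $C$. Bounded sequences in $L^\infty(m)$ have weak$^*$ convergent subsequences. So there is a measure $\nu\le C\,(m\mid E)$ such that, along a subsequence, $\int\varphi\,d\nu_n\to\int\varphi\,d\nu$ for every $\varphi\in L^1(m)$. Since $h$ and all indicator functions belong to $L^1(m)$, passing to the limit in \eqref{e.two} gives $\int h\,d\nu\ge1$ and $F_*\nu=\nu$.
\end{proof}

\section{Integrability implies positive frequency}\label{s.freq}

We use Birkhoff's theorem in its usual form, without ergodicity: for a measurable map preserving a finite measure, the time averages of an integrable function converge almost everywhere, and the limit has the same integral as the function.

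\begin{proof}[Proof of Theorem~\ref{t.main}]
As $h\in L^1(m)$, we may fix $\ell>0$ such that
\begin{equation}\label{e.ell}
C\int_{\{h>\ell\}}h\,dm<\frac12.
\end{equation}
Let $E$ be the Borel set of those $x\in X$ for which $t_k(x)/k$ fails to converge to a limit smaller than $2\ell$. Since $t_k(F(x))=t_{k+1}(x)-h(x)$, we have $F(E)\subset E$.

Suppose that $m(E)>0$, and take $\nu$ from Proposition~\ref{p.measure}. Then $\nu$ is finite and $h\in L^1(\nu)$. By \eqref{e.sums} and Birkhoff's theorem, $t_k/k$ converges $\nu$-almost everywhere. The limit is at least $2\ell$, because $\nu$ is carried by $E$. Hence $\int h\,d\nu\ge2\ell\,\nu(X)$, and so
\[
\frac12\le\frac12\int h\,d\nu\le\int(h-\ell)\,d\nu\le C\int_{\{h>\ell\}}h\,dm<\frac12,
\]
a contradiction.

Thus, for almost every $x$, the sequence $t_k(x)/k$ converges to some $\tau(x)\in[1,2\ell)$. Since $N_n(x)=k$ for $t_k(x)\le n<t_{k+1}(x)$, it follows that $N_n(x)/n\to1/\tau(x)$. This proves the theorem with $\theta=1/(2\ell)$.
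\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.acip}]
Take $\nu$ from Proposition~\ref{p.measure} with $E=X$, and form the usual sum
\[
\mu=\sum_{j\ge0}f^j_*(\nu\mid\{h>j\}).
\]
Its total mass is $\int h\,d\nu\in[1,\infty)$, and telescoping gives $f_*\mu-\mu=F_*\nu-\nu=0$. It is absolutely continuous because $\nu$ is, and each $f^j$ is a local diffeomorphism on $U_j\supset X$. The required measure is $\mu/\mu(M)$.
\end{proof}

\begin{Remark}
We have used neither (s$_1$) nor the fact that the compact set $\cs$ is a submanifold. Moreover, by \eqref{e.ell}, the constant $\theta$ depends only on the tail of $h$ and on $C$, and $C$ depends only on $M$, $B$, $\beta$, $\sigma$ and $\delta$.
\end{Remark}

\end{document}
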